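\documentclass[11pt]{amsart}
\usepackage{mathtools,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\mo}{mod}
\DeclareMathOperator{\mt}{MT}
\DeclareMathOperator{\dm}{DM}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\pmb{\alpha}}
\newcommand{\bs}{\pmb{\sigma}}

\title[A short proof of a cubic moment asymptotic]{A short proof of the asymptotic formula for a cubic moment of $GL_2$ $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

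\begin{document}

\begin{abstract}
We give a short proof of Mujdei's asymptotic formula for the Petrow--Young cubic moment attached to a character modulo $p^a$, averaged over twists modulo $p^b$. The four main terms arise as the diagonal of the Kuznetsov formula and three simple residues, so no spurious terms need to be cancelled. The proof extends the admissible range from $b\leq a/3$ to $b<a$.
\end{abstract}

\maketitle

\section{Introduction}
The recipe of Conrey, Farmer, Keating, Rubinstein and Snaith \cite{CFKRS} predicts that a shifted moment of $L$-functions is a sum of main terms indexed by sign changes of the shifts. Mujdei \cite{Mu} recently confirmed this for the cubic moment of Petrow and Young, after a short average over characters. The central step in her proof is the cancellation of a collection of false main terms between the diagonal and the off-diagonal.

We give a proof in which those terms never appear. It uses only the same-sign Kuznetsov formula. It needs no approximate functional equation, root numbers, partitions of unity or archimedean stationary phase.

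\subsection{Background}
Conrey and Iwaniec \cite{CI} bounded a cubic moment of quadratic twists, and Petrow and Young \cite{PY1,PY2} treated arbitrary characters. Their method applies a trace formula, then Poisson summation in three variables, and then an expansion in multiplicative characters. The outcome is a fourth moment of Dirichlet $L$-functions, as in Motohashi's formula \cite{Mot}. Petrow \cite{Pe} identified the main terms for quadratic twists of holomorphic forms. Mujdei observed that averaging over characters makes the dual fourth moment smaller than the main terms. To our knowledge, hers is the only earlier proof of the resulting asymptotic formula.

We keep this outline and Mujdei's averaging, but we start in the region of absolute convergence and continue analytically in the shifts. That strategy is not new. Frolenkov \cite{F} used it for the cubic moment in the weight aspect. The closest precedents for our arrangement are the $GL_3\times GL_2$ reciprocity formulas of Humphries--Khan \cite{HK} and Ganguly--Humphries--Lin--Nunes \cite{GHLN}; the latter paper gives upper bounds in the Petrow--Young family. At level one, the main terms of the shifted cubic moment were matched with the recipe by Balkanova--Conrey--Frolenkov \cite{BCF} and Kwan \cite{Kw}.

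Two observations make the strategy short here. First, the averaged character sum has at most one $p$-adic critical point, so one calculation evaluates it and shows that all zero frequencies vanish (Proposition \ref{prop:G}). Second, the decay of the archimedean transform follows from shifting a Barnes integral by one unit (Lemma \ref{lemma:decay}).

\subsection{Statement of the result}
Let $p$ be an odd prime, let $q=p^a$ with $a\geq2$, and let $\chi$ be a primitive character modulo $q$. For $T\geq1$ put
\[
h_0(t)\coloneqq \frac{t^2+\frac14}{T^2}\exp(-(t/T)^2),\qquad g_0\coloneqq\frac1{4\pi}\int_\R\tanh(\pi t)\,t\,h_0(t)\,dt.
\]
As in \cite[Section 2]{PY1}, let $\mathcal H_{it}(N,\overline\chi^2)$ and $\mathcal H_{it,\mathrm{Eis}}(N,\overline\chi^2)$ be the sets of Hecke-normalized Maass and Eisenstein newforms of level $N$, central character $\overline\chi^2$ and spectral parameter $t$. For a function $F$ of such forms, write
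\[
\langle F\rangle_\chi\coloneqq\sum_th_0(t)\sum_{N\mid q}\sum_{f\in\mathcal H_{it}(N,\overline\chi^2)}w_fF(f)+\frac1{4\pi}\int_\R h_0(t)\sum_{N\mid q}\sum_{f\in\mathcal H_{it,\mathrm{Eis}}(N,\overline\chi^2)}w_fF(f)\,dt,
\]
where $w_f=w_{f,q/N}>0$ are the harmonic weights in the Kuznetsov formula \eqref{eq:kuznetsov}. For $\ba=(\alpha_1,\alpha_2,\alpha_3)\in\C^3$ the cubic moment is
\[
\mathcal M(\chi,\ba)\coloneqq\Big\langle\prod_{j=1}^3L(1/2+\alpha_j,f\otimes\chi)\Big\rangle_\chi .
\]
Let $\gamma_\delta(x,t)\coloneqq\Gamma_\R(\frac12+\delta+x+it)\Gamma_\R(\frac12+\delta+x-it)$, and for $\bs\in\{\pm1\}^3$ define
\begin{align*}
\mt(\ba,\bs)\coloneqq{}&\prod_{j}q^{(\sigma_j-1)\alpha_j}\prod_{j<k}\zeta^{(p)}(1+\sigma_j\alpha_j+\sigma_k\alpha_k)\\
&\cdot\frac1{8\pi}\int_\R\tanh(\pi t)\,t\,h_0(t)\sum_{\delta\in\{0,1\}}\prod_j\frac{\gamma_\delta(\sigma_j\alpha_j,t)}{\gamma_\delta(\alpha_j,t)}\,dt .
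\end{align*}
We write $\E_{\phi\,(\mo p^b)}$ for the average over all Dirichlet characters modulo $p^b$.

\begin{theorem}\label{thm:main}
There is an absolute constant $B$ with the following property. Let $1\leq b<a$ and $C>0$. Suppose that $|\re\alpha_j|\leq C/\log q$ and $|\im\alpha_j|\leq C$ for all $j$, and that $q$ is large in terms of $C$. Then
\begin{equation}\label{eq:main}
\E_{\phi\,(\mo p^b)}[\mathcal M(\chi\phi,\ba)]=\sum_{\sigma_1\sigma_2\sigma_3=1}\mt(\ba,\bs)+O_{C,\varepsilon}(T^Bp^{-b+a\varepsilon}),
\end{equation}
where the singularities of the sum over $\bs$ are removable. If $T=q^{o(1)}$, then the error is $O_{C,\varepsilon}(p^{-b+a\varepsilon})$, and as $q\to\infty$,
\begin{equation}\label{eq:leading}
\lim_{\ba\to\pmb0}\sum_{\sigma_1\sigma_2\sigma_3=1}\mt(\ba,\bs)\sim\frac86(1-p^{-1})^3(\log q)^3g_0 .
\end{equation}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
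\item[(i)] For $b\leq a/3$ and $T=q^{o(1)}$ this is \cite[Theorem 1.1]{Mu}. The restriction on $b$ there absorbs errors of size $q^{-1/3+\varepsilon}$ from contour shifts. We prove an exact identity (Proposition \ref{prop:exact}), so these errors do not occur.
\item[(ii)] No result of \cite{Mu} and no reciprocity formula is used. The error term comes from the classical fourth moment bound \eqref{eq:fourth}. The Weil bound and bounds for Hecke eigenvalues serve only to justify rearrangements.
\end{enumerate}
\end{remark}

\subsection{Overview of the proof}
\begin{itemize}
\item Section \ref{sec:setup} applies the Kuznetsov formula with $\re\alpha_j$ near $4/5$. The diagonal is exactly one of the four main terms.
\item Section \ref{sec:arith} evaluates the averaged character sums and their generating function.
\item Section \ref{sec:arch} bounds the archimedean transform.
\item Section \ref{sec:poisson} writes the off-diagonal as a dual moment plus three residues.
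\item Section \ref{sec:residues} identifies these residues with the other three main terms.
\item Section \ref{sec:complete} continues the identity to small shifts and bounds the dual moment.
\end{itemize}

\subsection{Notation}
Put $e(x)=e^{2\pi ix}$ and $e_c(x)=e(x/c)$. If $c$ is a power of $p$, we extend $e_c$ to $\Z_p$. A star restricts a sum to invertible classes, and $\tau$ is the divisor function. We write $\zeta^{(p)}(s)=(1-p^{-s})\zeta(s)$ and $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$. With principal branches, let $\Gamma_\pm(s)\coloneqq(\pm2\pi i)^{-s}\Gamma(s)$. Then
\begin{equation}\label{eq:gamma}
s\,\Gamma_\pm(s)=\pm2\pi i\,\Gamma_\pm(s+1),\qquad\Gamma_\pm(s)\ll(1+|s|)^{\re s-1/2},
\end{equation}
where the bound holds for $\re s$ in a compact subset of $(0,\infty)$. Throughout,
\[
s_j\coloneqq\tfrac12+\alpha_j,\qquad\alpha\coloneqq\alpha_1+\alpha_2+\alpha_3,\qquad u\coloneqq\tfrac12+\alpha-z,\qquad u_j\coloneqq\tfrac12-\alpha_j+z,
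\]
where $z$ is a complex variable. For $0\leq\beta\leq4/5$ let
\[
\Omega_\beta\coloneqq\{\ba\in\C^3:|\re\alpha_j-\beta|<1/200\text{ for all }j\}.
\]
The union $\Omega$ of these sets is open and connected. Estimates are uniform in $\beta$ and for bounded $\im\alpha_j$. The absolute constant $B$ may change from line to line.

\section{Set-up}\label{sec:setup}
\subsection{Automorphic forms and the trace formula}
We recall some standard facts; see \cite[Section 2]{PY1}. For $f$ in the family, $L(s,f\otimes\chi)=\sum_n\lambda_f(n)\chi(n)n^{-s}$ has real coefficients. It is entire, also when $f$ is Eisenstein, since it is then a product of two Dirichlet $L$-functions of conductor $q$. It is polynomially bounded in $t$, locally uniformly in $s$. We have $|\lambda_f(n)\chi(n)|\leq\tau(n)n^{7/64}$ by \cite{KS}. For $\re s_2,\re s_3>5/4$, the Hecke relations therefore give
\begin{equation}\label{eq:hecke}
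L(s_2,f\otimes\chi)L(s_3,f\otimes\chi)=\zeta^{(p)}(s_2+s_3)\sum_{n_2,n_3\geq1}\frac{\overline{\lambda_f(n_2n_3)\chi(n_2n_3)}}{n_2^{s_2}n_3^{s_3}} .
\end{equation}

The Kuznetsov formula \cite[Proposition 2.1]{PY1}, normalized as in \cite{Mu}, states that for $n,n'\geq1$ prime to $p$,
\begin{equation}\label{eq:kuznetsov}
\big\langle\lambda_f(n)\overline{\lambda_f(n')}\big\rangle_\chi=\mathbf 1_{n=n'}\,g_0+\sum_{q\mid c}\frac1c\,g\Big(\frac{nn'}{c^2}\Big)\sideset{}{^*}\sum_{y\,(\mo c)}\chi^2(y)e_c(ny+n'\overline y),
\end{equation}
where
\[
g(x)\coloneqq\frac i2\int_\R\frac{J_{2it}(4\pi\sqrt x)}{\cosh(\pi t)}\,t\,h_0(t)\,dt .
\]
The sum over $y$ has modulus at most $\tau(c)(n,n',c)^{1/2}(cq)^{1/2}$ by \cite[Theorem 9.2]{KL}. The function $h_0$ is nonnegative on the spectrum. Hence \eqref{eq:kuznetsov} with $n=n'=1$ and $2T$ in place of $T$ shows that $\langle(1+|t|)^A\rangle_\chi$ is finite for every $A$. In particular $\mathcal M(\chi,\ba)$ is entire in $\ba$.

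Since $h_0(-i/2)=0$, we may move the integral defining $g$ to the line $\mathcal C$ on which $\re(it)=10/7$. The Mellin--Barnes formula for $J_{2it}$ \cite[\S6.5]{Wa} then gives
\begin{equation}\label{eq:gtilde}
g(x)=\frac1{2\pi i}\int_{(-2/7)}\widetilde g(w)x^{-w}\,dw,\qquad
\widetilde g(w)\coloneqq\frac i2\int_{\mathcal C}\frac{(2\pi)^{-2w}\Gamma(it+w)}{\Gamma(1+it-w)}\frac{t\,h_0(t)}{\cosh(\pi t)}\,dt .
\end{equation}
The function $\widetilde g$ is holomorphic for $\re w>-10/7$. For $-7/5\leq\re w\leq1$ and $t\in\mathcal C$, Stirling's formula gives
\begin{equation}\label{eq:stirling}
\frac{\Gamma(it+w)}{\Gamma(1+it-w)\cosh(\pi t)}\ll(1+|t|)^B(1+|w|)^{2\re w-1}.
\end{equation}
Thus $\widetilde g(w)\ll T^B(1+|w|)^{2\re w-1}$ in this strip.

\subsection{The diagonal and the off-diagonal}
Fix $1\leq b<a$. Every $\chi\phi$ is primitive modulo $q$, and
\[
\kappa(x)\coloneqq\E_{\phi\,(\mo p^b)}[(\chi\phi)(x)]=\chi(x)\mathbf 1_{x\equiv1\,(\mo p^b)}.
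\]
For $q\mid c$ and $\pmb n\in\Z^3$ with $p\nmid n_1n_2n_3$, let
\[
K(\pmb n;c)\coloneqq\sideset{}{^*}\sum_{y\,(\mo c)}\kappa(n_1\overline{n_2n_3}\,y^2)\,e_c(n_1y+n_2n_3\overline y).
\]
Put $K(\pmb n;c)=0$ if $p\mid n_1n_2n_3$, and set $D_c(w)\coloneqq\sum_{n_1,n_2,n_3\geq1}K(\pmb n;c)\prod_jn_j^{-s_j-w}$.

Let $\ba\in\Omega_{4/5}$, so that $|\re s_j-1.3|<0.005$. Multiply \eqref{eq:hecke} by the series for $L(s_1,f\otimes\chi)$ and apply \eqref{eq:kuznetsov} with $(n,n')=(n_1,n_2n_3)$. The diagonal is
\[
g_0\prod_{j<k}\zeta^{(p)}(s_j+s_k)=\mt(\ba,(1,1,1)).
\]
Replacing $\chi$ by $\chi\phi$, averaging, and inserting \eqref{eq:gtilde}, we obtain
\begin{gather}
\E_{\phi\,(\mo p^b)}[\mathcal M(\chi\phi,\ba)]=\mt(\ba,(1,1,1))+\mathcal S(\ba),\label{eq:split}\\
\mathcal S(\ba)\coloneqq\zeta^{(p)}(s_2+s_3)\sum_{q\mid c}\frac1{2\pi i}\int_{(-2/7)}\widetilde g(w)\,c^{2w-1}D_c(w)\,dw .\label{eq:S}
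\end{gather}
All rearrangements are justified by absolute convergence: on this line $\re(s_j+w)>1$, and the Weil bound reduces the sum over $c$ to $\sum_cc^{-15/14+\varepsilon}$.

\section{Evaluating the character sums}\label{sec:arith}
\subsection{The Fourier transform of $K$}
For $\pmb m\in\Z^3$ and $q\mid c$, write $m=m_1m_2m_3$ and $c=p^kc'$ with $p\nmid c'$. Define
\[
G(\pmb m;c)\coloneqq c^{-3}\sum_{\pmb x\,(\mo c)}K(\pmb x;c)\,e_c(\pmb m\cdot\pmb x).
\]
By Postnikov's formula \cite[Lemma 2.1]{PY2}, there is an integer $\ell$ prime to $p$ such that $\chi(x)=e_q(\ell\log_px)$ for $x\in1+p\Z_p$. Here $\log_p$ is the $p$-adic logarithm.

\begin{prop}\label{prop:G}
We have $G(\pmb m;c)=0$ unless
\begin{equation}\label{eq:support}
k\geq a+b,\qquad p\nmid m,\qquad(m_1,c')=1 .
\end{equation}
Under these conditions,
\[
G(\pmb m;c)=\frac{e(m/c)}c\,H_k(c'\overline m),\qquad H_k(x)\coloneqq e\big(p^{k-2a}R_k(x)\big).
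\]
Here $m\overline m\equiv1\,(\mo q)$, and $R_k\in\Z[X]$ is a polynomial depending only on $k$ and $\chi$, with $R_k(X)\equiv\ell^2X\,(\mo p)$ coefficientwise.
\end{prop}

Vanishing of averaged Kloosterman sums for small $k$ goes back to Hu \cite{H}; see also \cite[Proposition 4.1]{Mu}. For the remaining $k$ we use the standard method of $p$-adic stationary phase; compare \cite[\S12.3]{IK}.

\begin{proof}
Put $P=p^k$ and
\[
y_1=x_1y,\qquad y_2=x_2x_3/y,\qquad\Phi(\pmb x,y)=\pmb m\cdot\pmb x+y_1+y_2 .
\]
By the Chinese remainder theorem, $G$ is a product of sums modulo $c'$ and $P$. Modulo $c'$, the sum over $x_1$ forces $y\equiv-m_1$, and the sum over $x_2$ then forces $x_3\equiv m_1m_2$. Hence
\begin{equation}\label{eq:crt}
G(\pmb m;c)=\mathbf 1_{(m_1,c')=1}\frac{e_{c'}(\overline Pm)}{c'}\cdot\frac{\Sigma}{P^3},\qquad
\Sigma\coloneqq\sideset{}{^*}\sum_{x_1,x_2,x_3,y\,(\mo P)}\kappa(y_1/y_2)\,e_P(\overline{c'}\Phi).
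\end{equation}
Only points with $y_1\equiv y_2\,(\mo p^b)$ contribute to $\Sigma$.

Suppose that $k<a+b$. The substitution $y\mapsto(1+p^{a-1})y$ preserves this congruence. It changes $\Phi$ by $p^{a-1}(y_1-y_2)$ modulo $p^{2a-2}$, hence by a multiple of $P$. It multiplies $\kappa(y_1/y_2)$ by $\chi^2(1+p^{a-1})\neq1$. Therefore $\Sigma=0$.

Now let $k\geq a+b$. Put $n=\lfloor k/2\rfloor$ and $\Lambda=\ell c/q$, so that $n\geq b$ and $p^b\mid\Lambda$. On its support the summand of $\Sigma$ equals $e_P(\overline{c'}\Psi)$, where $\Psi\coloneqq\Phi+\Lambda\log_p(y_1/y_2)$. For $v=(\pmb x,y)$ in the support and $h\in\Z_p^4$, Taylor expansion gives
\begin{equation}\label{eq:taylor}
\Psi(v+p^nh)\equiv\Psi(v)+p^n\nabla\Psi(v)\cdot h+\tfrac12p^{2n}\,h^{\mathsf T}\Psi''(v)h\quad(\mo p^{2n+1}).
\end{equation}
This holds also for $p=3$, because $p\mid\Lambda$. Summing over translates by $p^{k-n}\Z_p^4$ restricts $\Sigma$ to the points with $\nabla\Psi(v)\equiv0\,(\mo p^n)$.

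The components of $\nabla\Psi$ are Laurent polynomials congruent to those of $\nabla\Phi$ modulo $p$. If $p\mid m$, then $\nabla\Phi$ has no zero in $(\mathbb F_p^\times)^4$, so $\Sigma=0$. If $p\nmid m$, its only zero is $(m_2m_3,m_1m_3,m_1m_2,-m_1)$, and $\det\Phi''=y^{-2}$ is a unit. By Hensel's lemma, $\nabla\Psi$ has a unique zero $v_0\in(\Z_p^\times)^4$, and $\nabla\Psi(v)\equiv0\,(\mo p^n)$ if and only if $v\equiv v_0\,(\mo p^n)$. Written out, the equations for $v_0$ are
\[
m_1x_1=m_2x_2=m_3x_3\eqqcolon r,\qquad y_1=-r-\Lambda,\qquad y_2=-r+\Lambda .
\]
In particular, the class of $v_0$ modulo $p^n$ lies in the support.

If $k$ is even, this class has $P^2$ points, and their summands are equal. If $k$ is odd, \eqref{eq:taylor} gives $p^{4n}$ copies of a quadratic Gauss sum modulo $p$ in four variables. Its determinant is a nonzero square, so that Gauss sum equals $p^2$. In both cases
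\[
\Sigma=P^2e_P(\overline{c'}\Psi(v_0)).
\]

Put $\xi=\Lambda/r\in p\Z_p$. The relation $y_1y_2=x_1x_2x_3$ says that $r=m(1-\xi^2)$. Hence $\xi-\xi^3=\Lambda/m$ and
\[
\Psi(v_0)=r+\Lambda\log_p\frac{1+\xi}{1-\xi}=m+\Lambda\Theta,\qquad\Theta\coloneqq\sum_{\nu\geq1\text{ odd}}\Big(\frac2\nu-1\Big)\xi^\nu .
\]
Now $\Lambda/m=p^{k-a}\ell x$ with $x=c'/m$, and the compositional inverse of $X-X^3$ lies in $X+X^3\Z[[X]]$. Thus $p^{a-k}\ell\Theta$ is a power series in $x$ of the form $\ell^2x+O(x^3)$. For $\nu\geq3$, its coefficient of $x^\nu$ has valuation at least $\nu-1-\log\nu/\log3\geq1$. Its reduction modulo $q$ is therefore a polynomial $R_k$ of the stated form, and $e_P(\overline{c'}\Lambda\Theta)=e_q(\ell\Theta)=H_k(c'\overline m)$. The result follows from \eqref{eq:crt}, since $e_{c'}(\overline Pm)e_P(\overline{c'}m)=e(m/c)$.
\end{proof}

For $k\geq2a$ we have $H_k=1$. For smaller $k$, the multiplicative Fourier coefficients of $H_k$ behave like Gauss sums. Let $\psi_0$ denote the principal character.

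\begin{lemma}\label{lemma:fourier}
Let $1\leq d\leq a-b$, and write $H_{2a-d}(x)=\sum_{\psi\,(\mo p^d)}\rho_d(\psi)\overline\psi(x)$ for $p\nmid x$. Then $\rho_d(\psi_0)=\mu(p^d)/\varphi(p^d)$, and $|\rho_d(\psi)|\leq2p^{-d/2}$ for all $\psi$.
\end{lemma}

\begin{proof}
Put $Q=p^d$ and $R=R_{2a-d}$, so that $\varphi(Q)\rho_d(\psi)=\sum^*_x\psi(x)e_Q(R(x))$. By Hensel's lemma, a polynomial congruent to $\ell^2X$ modulo $p$ permutes $(\Z/Q\Z)^\times$. This gives the value at $\psi_0$. Moreover, for an integer $\lambda$ we have $R(\lambda X)-R(X)=(\lambda-1)R^\lambda(X)$, where $R^\lambda$ is another such polynomial. Therefore
\[
|\varphi(Q)\rho_d(\psi)|^2=\sideset{}{^*}\sum_{\lambda\,(\mo Q)}\psi(\lambda)\sideset{}{^*}\sum_{x\,(\mo Q)}e_Q((\lambda-1)x)\leq2\varphi(Q),
\]
by the evaluation of Ramanujan sums.
\end{proof}

\subsection{The generating function}
For $\re u>1$ and $\re u_j>1$, define
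\[
Z^\pm(z)\coloneqq\zeta^{(p)}(s_2+s_3)\sideset{}{'}\sum_{c,m_1,m_2,m_3\geq1}\frac{H_k(\pm c'\overline m)}{c^um_1^{u_1}m_2^{u_2}m_3^{u_3}},
\]
where the prime imposes \eqref{eq:support}. Insert Lemma \ref{lemma:fourier}. Removing the condition $(m_1,c')=1$ by M\"obius inversion gives a factor $1/\zeta^{(p)}(u+u_1)$. This cancels the factor in front, because $u+u_1=s_2+s_3$. For the principal character, the sum over $k$ is
\[
\sum_{k\geq2a}p^{-ku}-\frac{p^{-(2a-1)u}}{p-1}=q^{-2u}\frac{1-p^{u-1}}{(1-p^{-1})(1-p^{-u})}.
\]
Thus $Z^\pm=Z_0+Z_1^\pm$, where
\begin{align}
Z_0(z)&=q^{-2u}\,\frac{(1-p^{u-1})\zeta(u)}{1-p^{-1}}\prod_j\zeta^{(p)}(u_j),\label{eq:Z0}\\
Z_1^\pm(z)&=\sum_{d=1}^{a-b}p^{-(2a-d)u}\sum_{\substack{\psi\,(\mo p^d)\\\psi\neq\psi_0}}\psi(\pm1)\rho_d(\psi)L(u,\overline\psi)\prod_jL(u_j,\psi).\label{eq:Z1}
\end{align}
These formulas continue $Z^\pm$ to all $z$ and $\ba$, with polynomial growth in vertical strips. Since $(1-p^{u-1})\zeta(u)$ is entire, the only poles are at $z=s_1,s_2,s_3$.

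We use the classical fourth moment bound: for $Y\geq1$, $0\leq\theta\leq1/50$ and $1/2-\theta\leq x\leq3$,
\begin{equation}\label{eq:fourth}
\sum_{\substack{\psi\,(\mo p^d)\\\psi\neq\psi_0}}\int_{-Y}^Y|L(x+iy,\psi)|^4\,dy\ll_\varepsilon(p^dY)^{1+4\theta+\varepsilon},\qquad\int_1^Y|\zeta(x+iy)|^4\,dy\ll_\varepsilon Y^{1+4\theta+\varepsilon}.
\end{equation}
See \cite[Theorem 10.1]{Mon} for $x=1/2$. The other lines follow from the convexity of mean values and the functional equation.

\begin{lemma}\label{lemma:mean}
For $\ba\in\Omega_\beta$ and $Y\geq1$ we have $\int_{-Y}^Y|Z^\pm(\beta+iy)|\,dy\ll_qY^{1.09}$. If moreover $\beta=0$ and $|\re\alpha_j|\leq C/\log q$ for all $j$, then the integral is $\ll_{C,\varepsilon}p^{-b+a\varepsilon}Y^{1.09}$.
\end{lemma}

\begin{proof}
On $\re z=\beta$ we have $|\re u_j-1/2|<1/200$ and $1/2-1/50<\re u<3$. H\"older's inequality and \eqref{eq:fourth} with $\theta=1/50$ give the first bound. For the second, take $\theta=\min\{1/50,3C/\log q\}$, so that $q^\theta\ll_C1$. Then $q^{-2u}\ll q^{-1}$, and $p^{-(2a-d)u}\rho_d(\psi)\ll q^{-1}$ by Lemma \ref{lemma:fourier}. The integral is therefore $\ll q^{-1}\sum_{0\leq d\leq a-b}p^{d(1+\varepsilon)}Y^{1.09}$.
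\end{proof}

\section{Bounding the archimedean transform}\label{sec:arch}
Let $\ba\in\Omega_\beta$ and $\omega=2/5-\beta$. Summing over signs $\eta_1,\eta_2,\eta_3$, define
\[
W^\pm(w)\coloneqq\widetilde g(w)\sum_{\eta_1\eta_2\eta_3=\pm1}\ \prod_j\Gamma_{\eta_j}(1-s_j-w).
\]
This function is holomorphic for $-7/5\leq\re w\leq\omega$. By \eqref{eq:gamma} and \eqref{eq:stirling}, in that strip
\begin{equation}\label{eq:Wbound}
W^\pm(w)\ll T^B(1+|w|)^{-1-\re(w+\alpha)}.
\end{equation}
For $\re z>-\omega$ and $\re u>0$, put
\begin{equation}\label{eq:I}
I^\pm(z)\coloneqq\frac1{2\pi i}\int_{(\omega)}W^\pm(w)\Gamma_\mp(z+w)\,dw .
\end{equation}
The integrand is $O((1+|w|)^{-1-\re u})$, with polynomial dependence on $\im z$. So $I^\pm$ is holomorphic in $(z,\ba)$ and has polynomial growth in vertical strips. By Cauchy's theorem it does not depend on the choice of $\beta$.

Transforms of this shape occur in \cite{BK,HK,GHLN}, and Blomer and Khan \cite{BK} gain convergence in a related integral by splitting off a leading term. We use the classical contiguity argument for Barnes integrals.

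\begin{lemma}\label{lemma:decay}
If $\ba\in\Omega_\beta$ and $\re z=\beta$, then $I^\pm(z)\ll T^B(1+|z|)^{-11/10}$.
\end{lemma}

\begin{proof}
Put
\[
U(w)\coloneqq\pm2\pi i\,W^\pm(w-1)\Gamma_\mp(z+w),\qquad V(w)\coloneqq(w+\tfrac12+\alpha)W^\pm(w)\pm2\pi i\,W^\pm(w-1).
\]
By \eqref{eq:gamma} we have $U(w+1)=-(z+w)W^\pm(w)\Gamma_\mp(z+w)$. Hence
\[
u\,W^\pm(w)\Gamma_\mp(z+w)=V(w)\Gamma_\mp(z+w)+U(w+1)-U(w).
\]
In the strip $\omega\leq\re w\leq\omega+1$, the function $U$ is holomorphic and is $O(|w|^{-\re u})$ as $|w|\to\infty$. Cauchy's theorem on tall rectangles shows that $U(w+1)-U(w)$ integrates to zero over $(\omega)$. Therefore
\begin{equation}\label{eq:contiguous}
u\,I^\pm(z)=\frac1{2\pi i}\int_{(\omega)}V(w)\Gamma_\mp(z+w)\,dw .
\end{equation}

Write $v=w-1$. Replacing $w$ by $w-1$ multiplies the integrand of $\widetilde g(w)$ by $(2\pi i)^2/(v^2+t^2)$. It multiplies the sum over the $\eta_j$ by $\mp(2\pi i)^{-3}\prod_j(v+s_j)$. So $V(w)$ is obtained from $W^\pm(w)$ by inserting the factor
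\[
v+s_1+s_2+s_3-\frac{(v+s_1)(v+s_2)(v+s_3)}{v^2+t^2}
\]
into the integral over $t$. Over a common denominator, the terms in $v^3$ and $v^2$ cancel. For $\re w=\omega$ and $t\in\mathcal C$ we have $|\re(v\pm it)|\geq1/35$, and so $|v\pm it|\gg(1+|w|)/(1+|t|)$. The factor is thus $O((1+|t|)^4/(1+|w|))$.

Since $\omega+\re\alpha>0$, the proof of \eqref{eq:Wbound} now gives $V(w)\ll T^B(1+|w|)^{-2}$. As $\re(z+w)=2/5$, we also have
\[
\Gamma_\mp(z+w)\ll(1+|z+w|)^{-1/10}\leq(1+|w|)^{1/10}(1+|z|)^{-1/10}.
\]
Finally $|u|\gg1+|z|$, and the lemma follows from \eqref{eq:contiguous}.
\end{proof}

For $\ba\in\Omega_\beta$ we define the dual moment by
\begin{equation}\label{eq:DM}
\dm(\ba)\coloneqq\sum_\pm\frac1{2\pi i}\int_{(\beta)}I^\pm(z)Z^\pm(z)\,dz .
\end{equation}
By Lemmas \ref{lemma:mean} and \ref{lemma:decay}, the integral converges absolutely and locally uniformly in $\ba$. For given $\ba$ the admissible $\beta$ form an interval, and the integrand is holomorphic and absolutely integrable over the corresponding strip. Hence \eqref{eq:DM} does not depend on $\beta$, and $\dm$ is holomorphic on $\Omega$.

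\section{Poisson summation}\label{sec:poisson}
\begin{prop}\label{prop:offdiag}
Let $\ba\in\Omega_{4/5}$ have distinct coordinates. Then
\[
\mathcal S(\ba)=\dm(\ba)+\sum_{j=1}^3\mathcal R_j(\ba),\qquad\mathcal R_j(\ba)\coloneqq\big(I^+(s_j)+I^-(s_j)\big)\operatorname*{Res}_{z=s_j}Z_0(z).
\]
\end{prop}

\begin{proof}
Implied constants in this proof may depend on $q$, $T$ and $\ba$. We use Poisson summation in the form of Hurwitz's functional equation \cite[\S13.15]{WW}. If $c\nmid r$, then $\sum_{n\geq1}e_c(-rn)n^{-s}$ is entire, has polynomial growth in vertical strips, and for $\re s<0$ equals
\begin{equation}\label{eq:hurwitz}
\sum_{l\equiv r\,(\mo c)}\Gamma_{\sgn l}(1-s)\,|l/c|^{s-1}.
\end{equation}
Fourier inversion gives $K(\pmb n;c)=\sum_{\pmb m\,(\mo c)}G(\pmb m;c)e_c(-\pmb m\cdot\pmb n)$. By Proposition \ref{prop:G}, only terms with $p\nmid m_1m_2m_3$ occur. So $D_c(w)$ is a finite linear combination of products of three such series, and it is entire.

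For each $c$, move the contour in \eqref{eq:S} to $\re w=-7/5$, where $\re(s_j+w)<0$. This is allowed because the integrand is $O_c(|w|^{-3/2})$ on both lines, and hence between them by Phragm\'en--Lindel\"of. Insert \eqref{eq:hurwitz} and Proposition \ref{prop:G}, and group the terms by the sign of $m$. This gives the absolutely convergent sum
\begin{equation}\label{eq:dualsum}
\mathcal S(\ba)=\zeta^{(p)}(s_2+s_3)\sum_\pm\ \sideset{}{'}\sum_{c,m_1,m_2,m_3\geq1}\frac{H_k(\pm c'\overline m)}{c^{1/2+\alpha}\prod_jm_j^{1/2-\alpha_j}}F^\pm\Big(\frac mc\Big),
\end{equation}
where
\[
F^\pm(y)\coloneqq\frac{e(\pm y)}{2\pi i}\int_{(-7/5)}W^\pm(w)y^w\,dw .
\]

By \eqref{eq:Wbound} we may move this last contour to $\re w=-2/5$. Thus $F^\pm$ is continuous and $F^\pm(y)\ll\min\{y^{-2/5},y^{-7/5}\}$. For $\re z=4/3$ and $0<\epsilon\leq1$, Fubini's theorem gives
\[
\int_0^\infty e^{-\epsilon y}F^\pm(y)y^{z-1}\,dy=\frac1{2\pi i}\int_{(-2/5)}W^\pm(w)\Gamma(z+w)(\epsilon\mp2\pi i)^{-z-w}\,dw .
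\]
The bound in \eqref{eq:gamma} holds for $\Gamma(s)(\epsilon\mp2\pi i)^{-s}$ uniformly in $\epsilon$. Letting $\epsilon\to0$, we see that $I^\pm$ is the Mellin transform of $F^\pm$ on $\re z=4/3$.

We invert this transform with a Gaussian convergence factor. Let
\[
F_\epsilon^\pm(y)\coloneqq\frac1{2\pi i}\int_{(4/3)}I^\pm(z)e^{\epsilon(z-4/3)^2}y^{-z}\,dz .
\]
In the variable $\log y$, the function $y^{4/3}F^\pm_\epsilon(y)$ is the convolution of the bounded continuous function $y^{4/3}F^\pm(y)$ with a Gaussian approximate identity. So $F^\pm_\epsilon\to F^\pm$ pointwise, and $F^\pm_\epsilon(y)\ll y^{-4/3}$ uniformly in $\epsilon$. The series defining $Z^\pm(z)$ converges absolutely on $\re z=4/3$. Dominated convergence in \eqref{eq:dualsum} therefore gives
\[
\mathcal S(\ba)=\lim_{\epsilon\to0}\sum_\pm\frac1{2\pi i}\int_{(4/3)}I^\pm(z)Z^\pm(z)e^{\epsilon(z-4/3)^2}\,dz .
\]
Move the contour to $\re z=4/5$, crossing the simple poles of $Z_0$ at $s_1,s_2,s_3$. Since \eqref{eq:DM} converges absolutely, we may then let $\epsilon\to0$.
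\end{proof}

\section{Evaluating the residues}\label{sec:residues}
\begin{prop}\label{prop:residues}
Each $\mathcal R_j$ continues meromorphically to $\Omega$. On $\Omega_0$ it equals $\mt(\ba,\bs)$, where $\sigma_j=1$ and the other two signs are $-1$.
\end{prop}

\begin{proof}
The functions $I^\pm$ and $Z_0$ are symmetric in the shifts, so we may take $j=1$. At $z=s_1$ we have $u=\alpha_2+\alpha_3$. The reflection formula gives
\[
\sum_{\eta=\pm}\Gamma_\eta(1-s)\Gamma_{-\eta}(s)=1,\qquad\sum_{\eta=\pm}\Gamma_\eta(1-s)\Gamma_\eta(s)=0 .
\]
Use this with $s=s_1+w$ to sum over $\eta_1$ in $I^+(s_1)+I^-(s_1)$. Only the terms with $\eta_2=\eta_3$ survive, and
\[
I^+(s_1)+I^-(s_1)=\sum_{\eta=\pm}\frac1{2\pi i}\int_{(-2/5)}\widetilde g(w)\Gamma_\eta(1-s_2-w)\Gamma_\eta(1-s_3-w)\,dw .
\]
Insert the definition of $\widetilde g$. The double integral converges absolutely by \eqref{eq:stirling}, and the integral over $w$ is $(2\pi i\eta)^{u-1}$ times
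\begin{multline*}
\frac1{2\pi i}\int_{(-2/5)}\frac{\Gamma(it+w)\Gamma(1-s_2-w)\Gamma(1-s_3-w)}{\Gamma(1+it-w)}e^{\pi i\eta w}\,dw\\
=e^{\pi\eta t}\,\Gamma(u)\frac{\Gamma(1-s_2+it)\Gamma(1-s_3+it)}{\Gamma(s_2+it)\Gamma(s_3+it)} .
\end{multline*}
Indeed, in the variable $-it-w$ the left side is Barnes' integral \cite[\S14.5]{WW} for the function ${}_2F_1(1-s_2+it,1-s_3+it;1+2it;x)$, in the limit as $x\to1$ along the unit circle. The limit may be taken under the integral because $\re u>0$. Gauss' formula for ${}_2F_1(1)$ \cite[\S14.11]{WW} then gives the right side.

Now use
\[
\sum_{\eta=\pm}(2\pi i\eta)^{u-1}e^{\pi\eta t}=2(2\pi)^{u-1}\sin\pi(\tfrac u2-it),\qquad\Gamma(u)\zeta(u)=\frac{(2\pi)^u\zeta(1-u)}{2\cos(\pi u/2)}.
\]
Together with \eqref{eq:Z0}, these give
\[
\mathcal R_1(\ba)=q^{-2u}\zeta^{(p)}(1+\alpha_1-\alpha_2)\zeta^{(p)}(1+\alpha_1-\alpha_3)\zeta^{(p)}(1-\alpha_2-\alpha_3)\,\mathcal J,
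\]
where
\[
\mathcal J\coloneqq\frac i{4\pi}\int_{\mathcal C}\frac{\sin\pi(\frac u2-it)}{\cos(\pi u/2)}X(\alpha_2)X(\alpha_3)\frac{t\,h_0(t)}{\cosh(\pi t)}\,dt,\qquad X(x)\coloneqq(2\pi)^{2x}\frac{\Gamma(\frac12-x+it)}{\Gamma(\frac12+x+it)} .
\]
This expression is meromorphic on $\Omega$, and the factors in front of $\mathcal J$ are those of $\mt(\ba,(1,-1,-1))$.

For $\ba\in\Omega_0$ we can move $\mathcal C$ back to $\R$ without crossing a pole. Put
\[
A(x)\coloneqq\pi^{-1}(2\pi)^{2x}\Gamma(\tfrac12-x+it)\Gamma(\tfrac12-x-it),
\]
which is even in $t$. The reflection formula and the identity
\[
\frac{\Gamma_\R(s+\delta)}{\Gamma_\R(1-s+\delta)}=2(2\pi)^{-s}\Gamma(s)\cos\frac{\pi(s-\delta)}2
\]
show that
\begin{equation}\label{eq:XA}
X(x)=A(x)\cos\pi(x+it),\qquad\frac{\gamma_\delta(-x,t)}{\gamma_\delta(x,t)}=A(x)\big(\cosh\pi t+(-1)^\delta\sin\pi x\big).
\end{equation}
Write $\theta=\pi it$ and $S=\sin\pi\alpha_2\sin\pi\alpha_3$. Then
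\begin{align*}
\cos(\pi\alpha_2+\theta)\cos(\pi\alpha_3+\theta)&=(\cos\pi u\cos^2\theta+S)-\sin\pi u\sin\theta\cos\theta,\\
\sin(\tfrac{\pi u}2-\theta)&=\sin\tfrac{\pi u}2\cos\theta-\cos\tfrac{\pi u}2\sin\theta .
\end{align*}
Only the odd part in $\theta$ of the product of these two lines contributes to $\mathcal J$. That odd part is $-\cos\frac{\pi u}2\sin\theta\,(\cos^2\theta+S)$. Hence
\[
\mathcal J=\frac1{4\pi}\int_\R\tanh(\pi t)\,t\,h_0(t)\,A(\alpha_2)A(\alpha_3)(\cosh^2\pi t+S)\,dt .
\]
By \eqref{eq:XA},
\[
A(\alpha_2)A(\alpha_3)(\cosh^2\pi t+S)=\frac12\sum_{\delta\in\{0,1\}}\frac{\gamma_\delta(-\alpha_2,t)\gamma_\delta(-\alpha_3,t)}{\gamma_\delta(\alpha_2,t)\gamma_\delta(\alpha_3,t)},
\]
so $\mathcal R_1(\ba)=\mt(\ba,(1,-1,-1))$.
\end{proof}

\section{Completing the proof of Theorem \ref{thm:main}}\label{sec:complete}
\begin{prop}\label{prop:exact}
Let $1\leq b<a$ and $T\geq1$. For $\ba\in\Omega_0$,
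\[
\E_{\phi\,(\mo p^b)}[\mathcal M(\chi\phi,\ba)]=\sum_{\sigma_1\sigma_2\sigma_3=1}\mt(\ba,\bs)+\dm(\ba).
\]
In particular, the sum over $\bs$ is holomorphic on $\Omega_0$.
\end{prop}

\begin{proof}
By \eqref{eq:split} and Proposition \ref{prop:offdiag}, the left side equals $\mt(\ba,(1,1,1))+\sum_j\mathcal R_j(\ba)+\dm(\ba)$ on a nonempty open subset of $\Omega$. All these functions are meromorphic on the connected set $\Omega$, so the equality holds throughout. Now apply Proposition \ref{prop:residues}. The last assertion holds because the left side and $\dm$ are holomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\log q>200C$, then $\ba\in\Omega_0$. Apply Lemmas \ref{lemma:mean} and \ref{lemma:decay} to \eqref{eq:DM} with $\beta=0$. This gives
\[
\dm(\ba)\ll T^Bp^{-b+a\varepsilon}\sum_{n\geq0}2^{(1.09-1.1)n}\ll T^Bp^{-b+a\varepsilon},
\]
and \eqref{eq:main} follows from Proposition \ref{prop:exact}.

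For \eqref{eq:leading}, holomorphy allows us to take the limit along $\ba=(0,x,2x)$. The four main terms then have the form
\[
\frac1{x^3}\Big(\frac{E_0(x)}6-\frac{q^{-6x}E_1(x)}6+\frac{q^{-4x}E_2(x)}2-\frac{q^{-2x}E_3(x)}2\Big),
\]
where each $E_j$ is holomorphic near $0$ and $E_j(0)=(1-p^{-1})^3g_0$. The function $x\zeta^{(p)}(1+x)$ is bounded for $|x|\leq1/2$, uniformly in $p$. The $n$th derivative at $x=0$ of each ratio of gamma factors is $O_n(\log^n(2+|t|))$. Since $g_0\asymp T^2$, it follows that $E_j^{(n)}(0)\ll_ng_0(\log2T)^n$. For $T\leq q$, the constant term in $x$ is therefore
\[
(36-32+4)\frac{(\log q)^3}{3!}(1-p^{-1})^3g_0+O\big(g_0(\log q)^2\log2T\big).
\]
When $T=q^{o(1)}$ this is \eqref{eq:leading}.
\end{proof}

\end{document}
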